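\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The order of total positivity of a light-tailed density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} Schoenberg characterised the P\'olya frequency functions
of infinite order by their Laplace transforms. We prove a finite-order
counterpart for all distributions with an entire Laplace transform: the order of
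total positivity agrees, up to absolute constants, with an explicit index of the
transform. This index is exactly linear under convolution powers. Consequently,
the $n$-th convolution power of such a density of order $k\geq2$ has order
comparable to $nk$. Conversely, total positivity descends to roots: if the $n$-th
power has order at least $Cnk$, then the distribution itself has a density of
order at least $k$. Furthermore, order $k$ forces the density to be within
$O(k^{-1/2})$ of a Gaussian. The characterisation fails for exponential tails.}
\end{quote}

\section{Introduction and main result}

\subsection{P\'olya frequency functions of finite and infinite order.}

A probability density $f$ on $\R$ is a {\it P\'olya frequency function of order
$k$}, for short $\PF_k$, if
\begin{equation}\label{PFdef}
\det\big[f(x_i-y_j)\big]_{i,j=1,\dots,r}\geq0,\qquad
r\leq k,\quad x_1<\dots<x_r,\quad y_1<\dots<y_r.
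\end{equation}
Both ends of this hierarchy were described by I.\,J.~Schoenberg \cite{Sc51} in
1951. The class $\PF_2$ consists of the log-concave densities. A density is
$\PF_k$ for every $k$ precisely if its Laplace transform is the reciprocal of an
entire function of the Laguerre--P\'olya class. In probabilistic terms, it is then
the density of a Gaussian variable (possibly degenerate) plus a convergent series
of independent, scaled and shifted exponential variables.

The classes in between are much less understood. They are closed under
convolution, they diminish sign changes \cite{Ka68}, and they parametrise the
P\'olya ensembles of random matrix theory \cite{FKK17}. Schoenberg \cite{Sc55}
began the study of their transforms. He showed that the Laplace transform of a
$\PF_k$ density supported on an interval of length $\ell$ has no zero in the strip
$|\Im z|<\pi k/\ell$. Further necessary conditions are the moment inequalities of
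\cite{KPB61}. The case $k=3$ was treated by Weinberger \cite{We83}. Khare
\cite{Kh20} noted that no characterisation was available for $k\geq4$, and gave one
in which only the minors of the largest size in \eqref{PFdef} need to be checked.
For individual densities, finding the order still takes special arguments or
computation; see \cite{Mi26,Sr26} for recent examples related to the zeta function.

To our knowledge, the finite-order analogue of Schoenberg's theorem has remained
open: no condition on the transform is known to be both necessary and sufficient
for $\PF_k$, even if a loss in $k$ is allowed. A related question is how the order
changes under convolution powers. The classical theory says that it does not
decrease. For lattice distributions, Odlyzko and Richmond \cite{OR85} proved that
high powers become log-concave under a condition at the ends of the support. For
log-concave densities, uniform saddlepoint approximations of the powers were
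obtained in \cite{Je91}. These results do not determine the growth of the order.

In this paper we answer both questions, up to absolute constants, for all
distributions whose tails are lighter than exponential. The answer is that a
density has order $k$ when all its exponential tilts look, in Fourier space, like
$k$-fold convolutions.

\subsection{The index of a Laplace transform.}

Let $\mu$ be a probability measure on $\R$. Its {\it order}, $\ord(\mu)$, is the
supremum of all $k\in\N$ such that $\mu$ has a $\PF_k$ density. We put
$\ord(\mu)=0$ if $\mu$ has no density. We work under the

\medskip
\noindent{\bf Tail Assumption.} {\it $\mu$ is not a point mass, and
$L(z)=\int\e^{zx}\mu(\mathrm dx)$ is finite for every real $z$.}
\medskip

Then $L$ is entire. Every non-degenerate measure with compact support is an
example. For $t\in\R$, the tilt $\mu_t(\mathrm dx)=\e^{tx}\mu(\mathrm dx)/L(t)$ has
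characteristic function $\varphi_t(\xi)=L(t+i\xi)/L(t)$ and variance
$\sigma_t^2=Q(t)$, where $Q$ is the meromorphic function $(L'/L)'$. We call $N>0$
{\it admissible} if, for every $t\in\R$,
\begin{align}
|Q(t+z)-\sigma_t^2|&\leq\tfrac12\sigma_t^2
&&\text{for all $z\in\C$ with }|z|\leq\sqrt N/\sigma_t,\tag{A}\\
|\varphi_t(\xi)|&\leq\big(1+\sigma_t^2\xi^2/N\big)^{-N/8}
&&\text{for all }\xi\in\R.\tag{B}
\end{align}
In particular, (A) says that $L$ has no zero in the disc concerned. Both
conditions become weaker when $N$ decreases. The {\it index} $N(\mu)\in[0,\infty]$
is the supremum of the admissible numbers, and it is zero if there are none.
Passing from $\mu$ to its convolution power $\mu^{*n}$ multiplies $Q$ by $n$ and
replaces $\varphi_t$ by $\varphi_t^n$. Hence
\begin{equation}\label{linear}
N(\mu^{*n})=nN(\mu),\qquad n\in\N.
\end{equation}

\begin{theorem}\label{main}
There are absolute constants $c,C\in(0,\infty)$ such that the following hold for
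every $\mu$ that satisfies the Tail Assumption.
\begin{enumerate}
\item[(i)] If $\ord(\mu)\geq2$, then $N(\mu)\geq c\ord(\mu)$.
\item[(ii)] Conversely, $\ord(\mu)\geq\lfloor cN(\mu)\rfloor$.
\item[(iii)] If $\ord(\mu)\geq2$, then
$$
c\,n\ord(\mu)\leq\ord(\mu^{*n})\leq C\,n\ord(\mu),\qquad n\in\N.
$$
\item[(iv)] If $\ord(\mu^{*n})\geq Cnk$ for some $n,k\in\N$, then $\mu$ has a
$\PF_k$ density.
\item[(v)] If $N(\mu)=0$, then no convolution power of $\mu$ is log-concave. If
$0<N(\mu)<\infty$, then $\ord(\mu^{*n})/n\in[cN(\mu),CN(\mu)]$ for all large $n$.
Finally, $N(\mu)=\infty$ if and only if $\mu$ is Gaussian.
\item[(vi)] If $\mu$ has mean zero, variance one and a $\PF_k$ density $f$ with
$k\geq2$, then
$$
\operatorname*{ess\,sup}_{x\in\R}
\Big|f(x)-\frac{\e^{-x^2/2}}{\sqrt{2\pi}}\Big|\leq\frac C{\sqrt k}.
$$
\end{enumerate}
\end{theorem}

Part (i) is Proposition~\ref{necessary}, part (ii) is Proposition~\ref{sufficient},
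and (iii)--(vi) are derived from these in Section~\ref{sec-powers}. Note that in
(iv) we do not assume that $\mu$ has a density.

The Tail Assumption cannot be relaxed to exponential tails. The exponential
density has infinite order, but it violates (B) for every $N>4$, and it is not
close to a Gaussian. It is also the convolution square of the Gamma density with
shape parameter $\frac12$, which is not log-concave. So (i), (iv) and (vi) all
fail in that class. We do not know whether the lower bound in (iii) survives there.
We have not tried to optimise the constants, and the value of $c$ that our proof
gives is very small. In particular, the theorem does not determine the order
exactly, and the convergence of $\ord(\mu^{*n})/n$ remains open.

The proof of (i) tests the variation diminishing property on a polynomial plus a
cosine. The real-rooted polynomials that we use for this come from Schoenberg's
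proof in \cite{Sc51}. For (ii), we regard the Hankel determinants of $f$ as a
solution of the Toda equation, with the size of the determinant as time. We solve
this equation on shrinking discs, as in the abstract Cauchy--Kovalevskaya theorem
\cite{Ni72}. The phenomenon in (ii) resembles superconvergence in free probability
\cite{BV95}, although we use no result from that theory.

Section~\ref{sec-tools} collects classical facts and three lemmas on zeros.
Section~\ref{sec-nec} leads from total positivity to (A) and (B), and
Section~\ref{sec-suf} leads back. Section~\ref{sec-powers} contains the
consequences. Throughout, $c$ and $C$ denote positive absolute constants that may
change from line to line, while constants with a subscript are fixed.

\section{Counting sign changes}\label{sec-tools}

We call a measure {\it standard} if it has mean zero and variance one. The order
and the index do not change under tilting or under increasing affine maps.
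Moreover, (A) and (B) at $t$ are the same as (A) and (B) at $0$ for the
standardisation of $\mu_t$. Hence it usually suffices to consider a standard
measure and $t=0$. We then write $\varphi=\varphi_0$. If (A) holds for such a
measure, then
\begin{equation}\label{gaussbound}
\log|\varphi(\xi)|=-\Re\int_0^\xi(\xi-u)Q(iu)\dd u\leq-\frac{\xi^2}4,
\qquad|\xi|\leq\sqrt N.
\end{equation}

Let $S(u)$ be the number of sign changes of a function $u$ on $\R$, and put
$$
Tu(x)=\int u(x+y)\,\mu(\mathrm dy).
$$
Thus $T$ multiplies $\e^{zx}$ by $L(z)$. We use four known facts.

\begin{enumerate}
\item[(F1)] Let $\ord(\mu)\geq k$, and let $u$ be continuous and of at most
exponential growth. If $S(u)\leq k-1$, then $S(Tu)\leq S(u)$. See
\cite[Ch.~5, \S3]{Ka68}; unbounded $u$ are handled by truncation.
\item[(F2)] A standard log-concave density is bounded by one and gives mass at most
$\e^{1-r}$ to $\{|x|>r\}$. See \cite[Sect.~5]{LV07}.
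\item[(F3)] For a sum of independent Bernoulli variables, every mode is within
distance one of the mean \cite{Da64}.
\item[(F4)] Let $u_1,\dots,u_r$ be smooth on $\R$, and let the Wronskian of
$u_1,\dots,u_j$ be positive on $\R$ for every $j\leq r$. Then
$\det[u_i(x_j)]_{i,j\leq r}>0$ whenever $x_1<\dots<x_r$. See \cite[Ch.~XI]{KS66}.
\end{enumerate}

The first lemma bounds the number of zeros of our test functions. Averaging over
the phase makes it unnecessary to locate them.

\begin{lemma}[A polynomial plus a cosine]\label{count}
Let $w$ be a non-constant real polynomial, let $\xi>0$, and put
$$
E=\{x\in\R\colon|w(x)|\leq1\},\qquad V=\int_E\frac{|w'(x)|}{\sqrt{1-w(x)^2}}\dd x.
$$
Then there is $\theta\in\R$ such that $x\mapsto w(x)+\cos(\xi x+\theta)$ has at
most $(\xi|E|+V)/\pi$ real zeros.
\end{lemma}

\begin{proof}
A point $x$ is a zero if and only if $x\in E$ and
$\theta\equiv-\xi x\pm\arccos(-w(x))$ modulo $2\pi$. The set $E$ is a finite union
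of compact intervals. By Banach's indicatrix formula, the integral of the number of
zeros over $\theta\in[0,2\pi)$ is at most the sum of the total variations of these
two functions over the intervals. This sum is at most $2(\xi|E|+V)$.
\end{proof}

An interval on which $w$ is monotone contributes at most $\pi$ to $V$. It
contributes at most $\pi a$ if, in addition, $|w|\leq a\leq1$ on it. To estimate
$|E|$ we use a simple version of Cartan's lemma.

\begin{lemma}[Sublevel sets]\label{sublevel}
Let $\lambda_1,\dots,\lambda_j\in\R$ and $y>0$. For all $x$ outside a set of
measure at most $2y$,
$$
\prod_{i=1}^j|x-\lambda_i|>\e^{-j}\prod_{i=1}^j\max\{y,|x-\lambda_i|\}.
$$
\end{lemma}

\begin{proof}
The function $\sum_i\log^+(y/|x-\lambda_i|)$ has integral $2yj$. Hence it is
smaller than $j$ outside a set of measure at most $2y$.
\end{proof}

The operator $T$ maps the monic polynomials of degree $j$ bijectively onto
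themselves. The Appell polynomials $A_j=T^{-1}x^j$ have the generating function
$\sum_jA_j(x)z^j/j!=\e^{xz}/L(z)$, and $A_j'=jA_{j-1}$. If $\mu$ is standard with
cumulants $\kappa_3,\kappa_4$, then
$$
A_j(x)=x^j-\tbinom j2x^{j-2}-\kappa_3\tbinom j3x^{j-3}
+(3-\kappa_4)\tbinom j4x^{j-4}+\cdots.
$$
By Newton's identities, the zeros $\lambda_i$ of $A_j$ satisfy
\begin{equation}\label{powersums}
\sum_i\lambda_i=0,\qquad\sum_i\lambda_i^2=j(j-1),\qquad
\sum_i\lambda_i^4=j(j-1)(2j-3)+4\kappa_4\tbinom j4.
\end{equation}

\begin{lemma}[Real zeros]\label{real}
Assume that $\ord(\mu)\geq k$.
\begin{enumerate}
\item[(i)] If $p$ is a real polynomial of degree $j\leq k$ with $j$ distinct real
zeros, then so is $T^{-1}p$. Moreover, $A_j$ has only real zeros.
\item[(ii)] If $t_j=t_0+jh$ with $h>0$, then $\sum_{j=0}^k\binom kjy^j/L(t_j)$ has
only negative real zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
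(i) If $T^{-1}p$ had fewer than $j$ sign changes, then so would $p$, by (F1). For
the second assertion, let $p$ tend to $x^j$.

(ii) Let $p(y)=\sum_{j=0}^kp_jy^j$ have $k$ distinct positive zeros, and put
$u(x)=\sum_jp_j\e^{t_jx}/L(t_j)$. Then $Tu(x)=\e^{t_0x}p(\e^{hx})$ has $k$ sign
changes, so $S(u)\geq k$ by (F1). Thus $\sum_jp_jy^j/L(t_j)$ has $k$ positive
zeros. Let $p$ tend to $(1-y)^k$ and replace $y$ by $-y$.
\end{proof}

\section{From total positivity to the transform}\label{sec-nec}

In this section we prove part (i) of Theorem~\ref{main}. Bounded orders are dealt
with in Section~\ref{sec-lc}. For large $k$ there are three steps. We first show
that $\sigma_t$ cannot grow much over a range of tilts of length $\sqrt k/\sigma_t$.
This is the step that needs the Tail Assumption. Next we exclude zeros of $L$ up
to the same distance from the real axis, which gives (A). Finally we prove the
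decay in (B). We write $s(t)=1/\sigma_t$.

\subsection{Log-concave densities.}\label{sec-lc}

\begin{lemma}\label{logconcave}
There are absolute constants $C_0,c_0>0$ such that $\ord(\mu)\geq2$ implies
$|s'|\leq C_0$ and $N(\mu)\geq c_0$.
\end{lemma}

\begin{proof}
All tilts are log-concave, so we may consider a standard $\mu$ and $t=0$. Then
$s'(0)=-\kappa_3/2$, which is bounded by (F2). Also by (F2), $|L(z)-1|\leq\frac12$
on a disc $|z|\leq c$. Cauchy's estimate for $\log L$ gives $|Q(z)-1|\leq C|z|$ on
a smaller disc. Hence (A) holds with an absolute constant $N_1$. By
\eqref{gaussbound}, the inequality in (B) holds for $|\xi|\leq\sqrt{N_1}$ and every
$N>0$, since its right side is at least $\e^{-\xi^2/8}$.

Let $|\xi|\geq\sqrt{N_1}$. The density is bounded by one and has mass at least
$\frac34$ in $[-2,2]$. For a small absolute $\eps>0$ and every $\theta$, the set
$\{x\in[-2,2]\colon\cos(\xi x+\theta)>1-\eps\}$ has measure at most $\frac12$.
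Therefore $|\varphi(\xi)|\leq1-\eps/4$. The density has total variation at most
two, so also $|\varphi(\xi)|\leq2/\max\{1,|\xi|\}$. For $N\leq4$, a weighted
geometric mean of these bounds gives
$$
|\varphi(\xi)|\leq(1-\eps/4)^{1-N/4}\,2^{N/4}\max\{1,|\xi|\}^{-N/4}.
$$
The right side of (B) is at least $(1+1/N)^{-N/8}\max\{1,|\xi|\}^{-N/4}$, and
$(1+1/N)^{-N/8}\to1$ as $N\downarrow0$. So (B) holds for a small absolute $N$.
\end{proof}

From now until the end of Section~\ref{sec-decay}, we assume that
$\ord(\mu)\geq k$, where $k$ is even and larger than a suitable absolute constant.

\subsection{The variance of the tilts.}

\begin{lemma}\label{variance}
We have $\sigma_{t+u}\leq10\sigma_t$ for all real $t,u$ with
$|u|\leq\sqrt k/(40\sigma_t)$.
\end{lemma}

\begin{proof}
We may assume that $t=0$ and $\sigma_0=1$. Put $h=k^{-1/2}$, $m=k/2$,
$t_j=(j-m)h$ and $e_j=\binom kj/L(t_j)$. By Lemma~\ref{real}(ii), for every
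$\lambda\in\R$ the law on $\{0,\dots,k\}$ with weights proportional to
$e_j\e^{\lambda j}$ is that of a sum of $k$ independent Bernoulli variables. Its
mean increases from $0$ to $k$ as $\lambda$ runs through $\R$. For $y\in(0,k)$, let
$\Lambda(y)$ be the parameter with mean $y$, and let $v(y)$ be the corresponding
variance. Then
$$
\Lambda'=1/v\qquad\text{and}\qquad|v'|\leq1,
$$
because the third cumulant of a Bernoulli sum is bounded in modulus by its variance.

We bracket the ratios of consecutive weights by means of (F3), as in \cite{Pi97}.
Put $\lambda_j=\log(e_j/e_{j+1})$. The sequence $(e_j)$ is log-concave, so both $j$
and $j+1$ are modes for the parameter $\lambda_j$. Thus
\begin{equation}\label{bracket}
\Lambda(j)\leq\lambda_j\leq\Lambda(j+1),\qquad1\leq j\leq k-2.
\end{equation}
Furthermore, $\lambda_j-\lambda_{j-1}=b_j+d_j$, where
$$
b_j=\log\frac{(j+1)(k-j+1)}{j(k-j)}\geq0,\qquad
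d_j=\int_{-h}^h(h-|u|)\,\sigma_{t_j+u}^2\dd u.
$$
For large $k$ we have $b_m+b_{m+1}\leq9/k$. By Lemma~\ref{logconcave},
$\sigma_u^2\leq2$ for $|u|\leq2h$, whence $d_m+d_{m+1}\leq4/k$. Therefore
$$
\frac1{v(m)+1}\leq\Lambda(m+1)-\Lambda(m)\leq\lambda_{m+1}-\lambda_{m-1}
\leq\frac{13}k.
$$
So $v(m)\geq k/15$, and $v(y)\geq k/30$ for $|y-m|\leq k/30$. For $|j-m|\leq k/40$,
Lemma~\ref{logconcave} and \eqref{bracket} now give
$$
\frac{h^2}{(s(t_j)+C_0h)^2}\leq d_j\leq\Lambda(j+1)-\Lambda(j-1)\leq60h^2.
$$
Every $u$ with $|u|\leq\sqrt k/40$ is within distance $h$ of one of these points
$t_j$. Hence $s(u)\geq60^{-1/2}-2C_0h\geq\frac1{10}$.
\end{proof}

\subsection{Zeros of the transform.}

\begin{lemma}\label{zerofree}
We have $\varphi_t(\xi)\neq0$ for all real $t,\xi$ with
$|\xi|\leq\sqrt k/(20\sigma_t)$.
\end{lemma}

\begin{proof}
Let $\mu$ be standard, and suppose that $\varphi(\xi)=0$ for some
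$\xi\in(0,\sqrt k/20]$. Then $T$ annihilates $\cos(\xi x+\theta)$ for every
$\theta$. Choose a monic polynomial $p$ of degree $k$ with distinct real zeros, and
put $W=T^{-1}p$. By Lemma~\ref{real}, $W$ and $W'$ have only real zeros. By
\eqref{powersums}, we can take $p$ so close to $x^k$ that, for each of $W$ and
$W'$, the sum of the squares of the zeros is at most $k^2$.

Put $I=[-2\sqrt k,2\sqrt k]$ and $w=W/(6\sqrt k)^k$. The zeros of $W$ have mean
modulus at most $\sqrt k$. The inequality of arithmetic and geometric means
therefore gives $|w|\leq2^{-k}$ on $I$. At most $k/4$ zeros of $W'$ lie outside
$I$. In the notation of Lemma~\ref{count}, it follows that
$$
V\leq\pi(k/4+2)+\pi k2^{-k}\leq\pi(k/4+3).
$$
Lemma~\ref{sublevel} with $y=6\e\sqrt k$ gives $|E|\leq33\sqrt k$. Hence, for some
$\theta$, the function $u(x)=w(x)+\cos(\xi x+\theta)$ satisfies
$$
S(u)\leq\frac{33}{20\pi}k+\frac k4+3\leq k-1.
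$$
But $Tu$ is a positive multiple of $p$ and has $k$ sign changes. This contradicts
(F1).
\end{proof}

\begin{lemma}\label{condA}
There is an absolute $c_1>0$ such that {\rm(A)} holds with $N=c_1k$. If $\mu$ is
standard, then $|\kappa_4|\leq C/k$.
\end{lemma}

\begin{proof}
Let $\mu$ be standard and put $R=\sqrt k/200$. By Lemmas~\ref{variance} and
\ref{zerofree}, $L$ has no zero in $|z|\leq R$. The function $G=\log L$ satisfies
$G(0)=G'(0)=0$. By Lemma~\ref{variance} again,
$$
\Re G(z)\leq\log L(\Re z)\leq50R^2,\qquad|z|\leq R.
$$
The Borel--Carath\'eodory inequality gives $|G|\leq100R^2$ on $|z|\leq R/2$. By
Cauchy's estimate, $|G'''|\leq C/R$ and $|G''''|\leq C/R^2$ on $|z|\leq R/4$. Since
$Q=G''$ and $\kappa_4=G''''(0)$, both assertions follow.
\end{proof}

\subsection{Decay of the transform.}\label{sec-decay}

\begin{lemma}\label{decay}
There are absolute constants $\beta>0$ and $C_1\geq2$ such that, for standard $\mu$
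and all integers $j$ with $2\leq j\leq k/2$,
$$
|\varphi(\xi)|\leq\big(C_1\sqrt j/|\xi|\big)^{\beta j},\qquad|\xi|\geq2\sqrt j.
$$
\end{lemma}

\begin{proof}
We first show that the zeros $\lambda_i$ of $A_j$ are spread out. Fix $x\in\R$, and
let $Z=x-\lambda_i$ with $i$ uniformly distributed on $\{1,\dots,j\}$. By
\eqref{powersums} and the bound on $\kappa_4$ in Lemma~\ref{condA},
$$
\E Z^2=x^2+j-1\geq j/2,\qquad\E Z^4\leq8x^4+Cj^2\leq C(\E Z^2)^2.
$$
By the Paley--Zygmund inequality, there is an absolute $\beta>0$ such that at least
$\beta j$ of the zeros are at distance at least $\sqrt j/2$ from $x$.

Let $\xi\geq2\sqrt j$ and $y=j/\xi$, so that $y\leq\sqrt j/2$. Put
$$
a=\e^{-j}y^j\big(\sqrt j/(2y)\big)^{\beta j}\qquad\text{and}\qquad w=A_j/a.
$$
Lemma~\ref{sublevel} gives $|E|\leq2y$, and clearly $V\leq\pi j$. By
Lemma~\ref{count}, there is $\theta$ such that $u(x)=w(x)+\cos(\xi x+\theta)$ has
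fewer than $2j$ zeros. By (F1), the function
$$
Tu(x)=x^j/a+|\varphi(\xi)|\cos(\xi x+\theta')
$$
has fewer than $2j$ sign changes; here $\theta'$ is a suitable phase. The interval
$[-10y,10y]$ contains at least $2j+1$ consecutive extrema of the cosine. If
$|\varphi(\xi)|>(10y)^j/a$, then $Tu$ alternates in sign at these points, which is
impossible. Hence
$$
|\varphi(\xi)|\leq(10y)^j/a=(10\e)^j\big(2\sqrt j/\xi\big)^{\beta j},
$$
and we may take $C_1=2(10\e)^{1/\beta}$.
\end{proof}

\subsection{Proof of necessity.}

\begin{prop}\label{necessary}
If $\ord(\mu)\geq2$, then $N(\mu)\geq c\ord(\mu)$.
\end{prop}

\begin{proof}
By Lemma~\ref{logconcave}, it suffices to show that $N(\mu)\geq ck$ for every large
even $k\leq\ord(\mu)$. Condition (A) is Lemma~\ref{condA}. For (B), let $\mu$ be
standard. Fix an absolute $\gamma\in(0,\frac12]$ with $4C_1^2\gamma\leq c_1$, and put
$j=\lfloor\gamma k\rfloor$ and $q=|\xi|/(C_1\sqrt j)$.

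If $q\leq2$, then $|\xi|\leq\sqrt{c_1k}$, and \eqref{gaussbound} gives the
inequality in (B) for every $N$. If $q\geq2$, take $N=\eps j$. Then
$$
1+\xi^2/N\leq q^2(1+C_1^2/\eps)\leq q^{2+\log_2(1+C_1^2/\eps)},
$$
whereas $|\varphi(\xi)|\leq q^{-\beta j}$ by Lemma~\ref{decay}. So (B) holds as soon
as $\frac\eps8\big(2+\log_2(1+C_1^2/\eps)\big)\leq\beta$. This is true for a small
absolute $\eps$.
\end{proof}

\section{From the transform to total positivity}\label{sec-suf}

For a sufficiently smooth function $g$, put $\tau_0[g]=1$ and
$$
\tau_r[g](x)=\det\big[(-1)^ag^{(a+b)}(x)\big]_{a,b=0,\dots,r-1}.
$$
Sylvester's determinant identity gives the classical Toda equation
\begin{equation}\label{toda}
\tau_{r+1}\tau_{r-1}=(\tau_r')^2-\tau_r\tau_r''.
\end{equation}

Our strategy is as follows. By (F4), we have to show that $\tau_r[f]>0$ for
$r\leq cN$. After tilting, it is enough to do this at the mean of a standard
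density $f$. For the Gaussian density, $-(\log\tau_r)''$ equals $r$. We show in
Section~\ref{sec-toda} that this remains roughly true for $r\leq c\rho^2$ if $g$ is
close to a Gaussian on a complex disc of radius $\rho$. The density $f$ need not be
analytic. However, by (A), its low-frequency part is close to a Gaussian on a disc
of radius $c\sqrt N$. By (B), the remainder is too small to change the sign of the
determinants.

\subsection{The Toda equation on shrinking discs.}\label{sec-toda}

\begin{lemma}\label{todalemma}
Let $g$ be holomorphic and zero-free on $|x|<2\rho$, with
$|(\log g)''+1|\leq\frac1{16}$ there. Put $\rho_r=\rho-20\sqrt r$ and
$M=1/(8\sqrt\rho)$. Then, for $1\leq r\leq\rho^2/1600$, the functions $\tau_r[g]$
and $\tau_{r+1}[g]$ have no zero in $|x|<\rho_r$, and $v_r=-(\log\tau_r[g])''/r$
satisfies
\begin{equation}\label{induct}
|v_r(x)-1|\leq\tfrac12,\qquad|v_r'(x)|\leq M(\rho_r-|x|)^{-1/2},
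\qquad|x|<\rho_r.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\rho_r\geq\rho/2$. We use induction and assume the assertion for all
$j<r$. Then $\tau_r$ has no zero in $|x|<\rho_r$. By \eqref{toda},
$\tau_{j+1}\tau_{j-1}=jv_j\tau_j^2$, and therefore
$$
(j+1)v_{j+1}-2jv_j+(j-1)v_{j-1}=-(\log v_j)'',\qquad1\leq j<r,
$$
where $v_0=0$. Summing twice, we obtain
\begin{equation}\label{duhamel}
v_r=v_1-\sum_{j=1}^{r-1}\frac{r-j}r\,(\log v_j)''.
\end{equation}

Fix $x$ with $d=\rho_r-|x|>0$. Cauchy's estimate gives
$|v_1'(x)|\leq1/(16\rho)\leq\frac M2d^{-1/2}$. For $j<r$, the induction hypothesis
yields $|(\log v_j)'(y)|\leq2M(\rho_j-|y|)^{-1/2}$ for $|y|<\rho_j$. Cauchy's
estimate on the circle of radius $(\rho_j-|x|)/2$ around $x$ then gives
$$
|(\log v_j)'''(x)|\leq23M(\rho_j-|x|)^{-5/2}.
$$
With $h=10/\sqrt r$ we have $\rho_j-|x|\geq d+(r-j)h$. Hence the derivative of the
sum in \eqref{duhamel} is bounded in modulus by
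$$
23M\sum_{l\geq1}\frac lr(d+lh)^{-5/2}
\leq\frac{23M}{rh}\sum_{l\geq1}(d+lh)^{-3/2}
\leq\frac{46M}{rh^2}\,d^{-1/2}\leq\frac M2d^{-1/2}.
$$
This proves the second bound in \eqref{induct}.

Similarly, $|(\log v_j)''(0)|\leq2M(\rho/4)^{-3/2}=2/\rho^2$. So \eqref{duhamel}
gives $|v_r(0)-1|\leq\frac1{16}+\frac1{1600}$. Integrating the bound on $v_r'$ along
a radius, we get $|v_r(x)-v_r(0)|\leq2M\sqrt\rho=\frac14$. This proves the first
bound. Finally, $\tau_{r+1}=rv_r\tau_r^2/\tau_{r-1}$ has no zero in $|x|<\rho_r$.
\end{proof}

\subsection{The low-frequency part.}

In the next two lemmas, $\mu$ is standard, and $N$ is admissible and larger than a
suitable absolute constant. By (B), $\mu$ has a continuous density $f$. Put
$\eta=\frac1{100}$, $R=\eta\sqrt N$, and
$$
g(x)=\frac1{2\pi}\int_{-R}^R\varphi(\xi)\e^{-i\xi x}\dd\xi.
$$
This is an entire function, real on the real axis.

\begin{lemma}\label{saddle}
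The function $g$ satisfies the assumptions of Lemma~\ref{todalemma} with
$\rho=R/40$. Moreover, $g(0)\geq\frac16$ and $|(\log g)'(0)|\leq1$.
\end{lemma}

\begin{proof}
Let $G=\log L$. By (A) and the Schwarz lemma,
\begin{equation}\label{schwarz}
|G''(z)-1|\leq\frac{|z|}{2\sqrt N},\qquad|z|\leq\sqrt N.
\end{equation}
In particular, $|G''-1|\leq\eta$ on $|z|\leq2R$. For complex $|x|<R/10$, the map
$z\mapsto x+z-G'(z)$ is a contraction of the disc $|z|\leq R/8$. Its fixed point
$\zeta=\zeta(x)$ is holomorphic in $x$ and solves $G'(\zeta)=x$. Put
$H(x)=G(\zeta)-x\zeta$. Then $H(0)=H'(0)=0$ and $H''=-1/G''(\zeta)$. By Taylor's
formula,
$$
G(z)-xz=H(x)+\tfrac12(z-\zeta)^2(1+\vartheta),\qquad|z|\leq2R,
$$
where $\vartheta=\vartheta(x,z)$ satisfies $|\vartheta|\leq\eta$.

Write $g(x)=\frac1{2\pi i}\int_{-iR}^{iR}\e^{G(z)-xz}\dd z$, and deform the path
into the polygon through $-iR$, $\zeta-iR$, $\zeta+iR$, $iR$. On the two short
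segments, $\Re(z-\zeta)^2\leq-\frac34R^2$ and $|z-\zeta|\leq\frac98R$. So there the
integrand is at most $|\e^{H(x)}|\e^{-R^2/4}$ in modulus. On the vertical segment
$z=\zeta+iu$, we use
$$
\int_{-R}^R\big|\e^{-u^2(1+\vartheta)/2}-\e^{-u^2/2}\big|\dd u
\leq\int_\R\frac{\eta u^2}2\,\e^{-(1-\eta)u^2/2}\dd u\leq\eta\sqrt{2\pi}.
$$
For large $R$, it follows that
$$
g(x)=(2\pi)^{-1/2}\e^{H(x)}\big(1+\eps(x)\big),\qquad|x|<R/10,
$$
with $\eps$ holomorphic and $|\eps|\leq\frac12$. On $|x|<R/20$, the first two
derivatives of $\log(1+\eps)$ are bounded by $C/R$ and $C/R^2$, respectively. Since
$|H''+1|\leq\eta/(1-\eta)$, all assertions follow.
\end{proof}

\begin{lemma}\label{hankel}
There is an absolute $\delta>0$ such that $\tau_r[f](0)>0$ for $1\leq r\leq\delta N$.
\end{lemma}

\begin{proof}
We take $\delta\leq(\eta/40)^2/1600$, so that Lemma~\ref{todalemma} applies to $g$
up to index $r$. By (B), $f$ is $2r$ times continuously differentiable. For a
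polynomial $p$ and real $x$ near zero, put
$$
\langle p\rangle_x=\frac1{2\pi}\int_{-R}^Rp(\xi)\varphi(\xi)\e^{-i\xi x}\dd\xi.
$$
Then $\tau_j[g](x)=\det[\langle\xi^{a+b}\rangle_x]_{a,b<j}$, and these determinants
are non-zero for $j\leq r$. Hence there are monic polynomials
$\pi_0,\dots,\pi_{r-1}$ that are orthogonal for the bilinear form
$(p,q)\mapsto\langle pq\rangle_x$. They satisfy
$$
h_a:=\langle\pi_a^2\rangle_x=\frac{\tau_{a+1}[g]}{\tau_a[g]}=g\prod_{j=1}^ajv_j,
\qquad
\pi_{a+1}=(\xi-b_a)\pi_a-av_a\pi_{a-1},
$$
where $b_a=\langle\xi\pi_a^2\rangle_x/h_a$. Since $\partial_x\pi_a$ has degree less
than $a$, differentiating $\langle\pi_a^2\rangle_x$ gives $b_a=i(\log h_a)'$.

From now on, $x=0$. The numbers $v_j(0)$ are real. By \eqref{induct}, they lie in
$[\frac12,\frac32]$, and $|(\log v_j)'(0)|\leq1/\rho$. With Lemma~\ref{saddle}, this
gives
$$
h_a\geq\tfrac16\,a!\,2^{-a},\qquad|b_a|\leq1+a/\rho\leq1+\sqrt a.
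$$
In particular, $\tau_r[g](0)=h_0\cdots h_{r-1}>0$. Moreover,
$|b_a|+\sqrt{av_a}\leq4\sqrt r\leq R$. Induction in the three-term recurrence yields
$$
|\pi_a(\xi)|\leq(|\xi|+4\sqrt r)^a\leq(2|\xi|)^a,\qquad|\xi|\geq R.
$$

We now restore the high frequencies. Changing from the monomials to the basis
$(\pi_a)$, we see that, for $u\in[0,1]$,
\begin{equation}\label{homotopy}
\tau_r[g+u(f-g)](0)=\tau_r[g](0)\det(I+uB),
\end{equation}
where
$$
B_{ab}=\frac1{2\pi\sqrt{h_ah_b}}\int_{|\xi|>R}\pi_a(\xi)\pi_b(\xi)\varphi(\xi)\dd\xi.
$$
We use the Cauchy--Schwarz inequality, the bound $\sum_{a<r}X^a/a!\leq(\e X/r)^r$ for
$X\geq r$, and (B). This gives
\begin{align*}
\sum_{a,b<r}|B_{ab}|
&\leq r\int_{|\xi|>R}\sum_{a<r}\frac{(8\xi^2)^a}{a!}\,|\varphi(\xi)|\dd\xi\\
&\leq r\Big(\frac{22N}r\Big)^r\int_{|\xi|>R}\big(1+\xi^2/N\big)^{r-N/8}\dd\xi.
\end{align*}
Here $(22N/r)^r\leq(22/\delta)^{\delta N}$ and $r\leq N/16$. For $N\geq32$,
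\begin{equation}\label{integrable}
\int_\R(1+\xi^2/N)^{-N/32}\dd\xi\leq\int_\R(1+\xi^2/32)^{-1}\dd\xi<18.
\end{equation}
Consequently,
$$
\sum_{a,b<r}|B_{ab}|\leq18N\exp\Big(N\Big[\delta\log\frac{22}\delta
-\frac{\log(1+\eta^2)}{32}\Big]\Big).
$$
Choose $\delta$ so small that the square bracket is negative. For large $N$, the
right side is then less than one, so $\det(I+uB)\neq0$ for all $u\in[0,1]$. The left
side of \eqref{homotopy} is real and continuous in $u$, and it is positive at $u=0$.
Hence it is positive at $u=1$.
\end{proof}

\subsection{Proof of sufficiency.}

\begin{prop}\label{sufficient}
We have $\ord(\mu)\geq\lfloor cN(\mu)\rfloor$.
\end{prop}

\begin{proof}
It suffices to show that $\ord(\mu)\geq\lfloor\delta N\rfloor$ for every admissible
$N$ above a large absolute constant, since smaller $N$ are absorbed by the choice
of $c$. By (B), $\mu$ has a bounded continuous density $f$.

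Let $f^\eps$ be the convolution of $f$ with the centred Gaussian density of
variance $\eps$. Then $N$ is also admissible for $f^\eps$. Indeed, $Q$ is replaced
by $Q+\eps$, which preserves (A). For (B), note that
$$
\big(1+\sigma_t^2\xi^2/N\big)^{-N/8}\e^{-\eps\xi^2/2}
\leq\big(1+(\sigma_t^2+\eps)\xi^2/N\big)^{-N/8}.
$$
The mean of the tilt of $f^\eps$ has derivative at least $\eps$ in $t$. So every
$x\in\R$ is the mean of some tilt. We apply Lemma~\ref{hankel} to the
standardisation of this tilt. Row and column operations show that
$\tau_r[\e^{tx}f^\eps]=\e^{rtx}\tau_r[f^\eps]$, and increasing affine changes of
variable only produce positive factors. Therefore
$$
\det\big[\partial_y^a\partial_x^bf^\eps(x-y)\big]_{a,b<r}=\tau_r[f^\eps](x-y)>0,
\qquad x,y\in\R,\quad r\leq\delta N.
$$

For fixed $y$, apply (F4) to the functions $x\mapsto\partial_y^af^\eps(x-y)$. This
shows that, for $x_1<\dots<x_r$ and all $r\leq\delta N$, the Wronskian in $y$ of
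$f^\eps(x_1-y),\dots,f^\eps(x_r-y)$ is positive. A second application of (F4) gives
$\det[f^\eps(x_i-y_j)]>0$ for $y_1<\dots<y_r$. Letting $\eps\downarrow0$, we obtain
\eqref{PFdef} for $f$.
\end{proof}

\section{Convolution powers, roots and the Gaussian limit}\label{sec-powers}

\begin{proof}[Proof of Theorem~\ref{main}(iii)--(vi)]
Let $c_*\leq1$ be a constant for which (i) and (ii) hold. Applying these to
$\mu^{*n}$ and using \eqref{linear}, we get
\begin{equation}\label{sandwich}
\lfloor c_*nN(\mu)\rfloor\leq\ord(\mu^{*n})\leq\max\{1,\,nN(\mu)/c_*\}.
\end{equation}

(iii) We have $c_*\ord(\mu)\leq N(\mu)\leq2\ord(\mu)/c_*$ and
$\ord(\mu^{*n})\geq1$. Since $\max\{1,\lfloor x\rfloor\}\geq x/2$, both bounds
follow from \eqref{sandwich}.

(iv) Take $C\geq2/c_*^2$. Then \eqref{sandwich} gives $N(\mu)\geq c_*Ck$, and (ii)
gives $\ord(\mu)\geq k$.

(v) The first two assertions are contained in \eqref{sandwich}. If $N(\mu)=\infty$,
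then (A) shows that $Q$ is entire and bounded. So $Q$ is constant and $\mu$ is
Gaussian. Conversely, every $N$ is admissible for a Gaussian measure.

(vi) By (F2), we may assume that $k$ is large. Then $N=c_*k/2\geq32$ is admissible.
For $|\xi|\leq\sqrt N$, we get $|G(i\xi)+\xi^2/2|\leq|\xi|^3/(12\sqrt N)$ from
\eqref{schwarz}. Together with \eqref{gaussbound}, this gives
$$
\big|\varphi(\xi)-\e^{-\xi^2/2}\big|\leq\frac{|\xi|^3}{12\sqrt N}\,\e^{-\xi^2/4}.
$$
By (B) and \eqref{integrable}, the integral of $|\varphi|$ over $|\xi|>\sqrt N$ is
at most $18\cdot2^{-3N/32}$. Fourier inversion finishes the proof.
\end{proof}

\begin{remark}[The rate in (vi)]
The rate $k^{-1/2}$ is optimal. The density $2x$ on $[0,1]$ is log-concave and has
a non-zero third cumulant. Its $n$-th convolution power has order at least $cn$ by
(iii). By the Edgeworth expansion \cite[Ch.~VII]{Pe75}, the standardised power is at
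distance of order $n^{-1/2}$ from the Gaussian density.
\end{remark}

\begin{remark}[Compact support]
Let $\mu$ be supported on an interval of length $\ell$, and let $N$ be admissible.
The means of all tilts lie in this interval. Integrating $Q$ over the real diameter
of the disc in (A), we get $\ell\geq\sqrt N\sigma_t$. Hence $L$ has no zero in
$|\Im z|\leq N/\ell$. So (i) contains the zero-free strip of \cite{Sc55}, apart from
the value of the constant. For the cardinal B-spline, that is, the $n$-th
convolution power of the uniform density, that strip bounds the order by $2n$. Part
(iii) shows that this bound has the correct order of magnitude.
\end{remark}

\begin{thebibliography}{KPB61}

\bibitem[BV95]{BV95} H.~Bercovici and D.~Voiculescu, Superconvergence to the central
limit and failure of the Cram\'er theorem for free random variables, {\it Probab.
Theory Related Fields} {\bf 103} (1995), 215--222.

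\bibitem[Da64]{Da64} J.\,N.~Darroch, On the distribution of the number of successes
in independent trials, {\it Ann. Math. Statist.} {\bf 35} (1964), 1317--1321.

\bibitem[FKK17]{FKK17} Y.-P.~F\"orster, M.~Kieburg and H.~K\"osters, Polynomial
ensembles and P\'olya frequency functions, arXiv:1710.08794.

\bibitem[Je91]{Je91} J.\,L.~Jensen, Uniform saddlepoint approximations and
log-concave densities, {\it J. Roy. Statist. Soc. Ser. B} {\bf 53} (1991), 157--172.

\bibitem[Ka68]{Ka68} S.~Karlin, {\it Total Positivity, Vol.~I}, Stanford University
Press, 1968.

\bibitem[KPB61]{KPB61} S.~Karlin, F.~Proschan and R.\,E.~Barlow, Moment inequalities
of P\'olya frequency functions, {\it Pacific J. Math.} {\bf 11} (1961), 1023--1033.

\bibitem[KS66]{KS66} S.~Karlin and W.\,J.~Studden, {\it Tchebycheff Systems: With
Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem[Kh20]{Kh20} A.~Khare, Multiply positive functions, critical exponent
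phenomena, and the Jain--Karlin--Schoenberg kernel, arXiv:2008.05121.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions
and sampling algorithms, {\it Random Structures Algorithms} {\bf 30} (2007), 307--358.

\bibitem[Mi26]{Mi26} W.~Michalowski, On the P\'olya frequency order of the
de~Bruijn--Newman kernel: certified failure at order five, arXiv:2602.20313.

\bibitem[Ni72]{Ni72} L.~Nirenberg, An abstract form of the nonlinear
Cauchy--Kowalewski theorem, {\it J. Differential Geom.} {\bf 6} (1972), 561--576.

\bibitem[OR85]{OR85} A.\,M.~Odlyzko and L.\,B.~Richmond, On the unimodality of high
convolutions of discrete distributions, {\it Ann. Probab.} {\bf 13} (1985), 299--306.

\bibitem[Pe75]{Pe75} V.\,V.~Petrov, {\it Sums of Independent Random Variables},
Springer, 1975.

\bibitem[Pi97]{Pi97} J.~Pitman, Probabilistic bounds on the coefficients of
polynomials with only real zeros, {\it J. Combin. Theory Ser. A} {\bf 77} (1997),
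279--303.

\bibitem[Sc51]{Sc51} I.\,J.~Schoenberg, On P\'olya frequency functions.~I. The totally
positive functions and their Laplace transforms, {\it J. Analyse Math.} {\bf 1}
(1951), 331--374.

\bibitem[Sc55]{Sc55} I.\,J.~Schoenberg, On the zeros of the generating functions of
multiply positive sequences and functions, {\it Ann. of Math.} {\bf 62} (1955),
447--471.

\bibitem[Sr26]{Sr26} S.~Sra, On some positivity properties of the Riemann $\Xi$
function, arXiv:2611.02944.

\bibitem[We83]{We83} H.\,F.~Weinberger, A characterization of the P\'olya frequency
function of order~3, {\it Applicable Anal.} {\bf 15} (1983), 53--69.

\end{thebibliography}

\end{document}
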